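\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Poincare}{Poincar\'e}
\newcommand{\tL}{\tilde L}
\newcommand{\tT}{\tilde T}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title{Optimal SU(1,1) echoes for a band of modes in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An SU(1,1) echo returns one pair of momentum modes of a Bose-Einstein condensate to its initial state. We determine how well a single drive can return a whole band of modes to the vacuum. Let a quench to an attractive interaction $U$ move the resonant mode a length $\tL$ on the \Poincare\ disk. At large gain, the lowest effective temperature that any later modulation of the scattering length can reach on a band of width $W$ is $We^{\tL}/(4\pi|U|)$. Arbitrary mode-independent quadratic drives lower it by a factor of two and no more. These laws follow from a sum rule for the inverse temperature that holds for general histories of the interaction. One kick and a train of ordinary echoes approach the limit.
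\end{abstract}
\maketitle

Echoes restore a quantum state without retracing every step of its evolution. Familiar examples are the spin echo~\cite{Hahn} and the SU(1,1) interferometer~\cite{Yurke}. Spins with a spread of frequencies can be steered to any accuracy by common pulses~\cite{LiKhaneja}, but the known bosonic echoes are more selective. Lyu, Lv, and Zhou mapped each pair of modes of a weakly interacting Bose-Einstein condensate (BEC) to a \Poincare\ disk and found an SU(1,1) echo whose timing depends on the kinetic energy of the pair~\cite{Lyu}. Related revivals occur close to a parametric resonance~\cite{Hu,Chen}. The echo has since been extended to breathers~\cite{Breathers}, to two components~\cite{Wang}, and to all quadratic Hamiltonians~\cite{LvLiu}. In the last case, the echo pulse is built from the full propagator and generally treats each mode differently. A Feshbach resonance, however, acts on all modes alike. How well can one common drive reverse many modes?

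In this work, we answer this question at large gain by proving a bound on all echoes and constructing echoes that approach it. We show that the inverse effective temperature, integrated over energy, is a finite budget fixed by the motion on the disk before the echo starts. An echo can distribute this budget among the modes in any way but cannot enlarge it.

More precisely, a mode with occupation $N$ has the dimensionless temperature $\tT=1/\ln(1+1/N)$. Let $\tT_{\min}$ be the infimum, over all echoes, of the largest final $\tT$ in a band of width $W$ centered at the kinetic energy $E_0$. For a quench to $U=-E_0$ of duration $t_1$, the central mode travels a length $\tL=2|U|t_1$ ($\hbar=1$), and we find
\begin{equation}
\tT_{\min}=[1+o(1)]\,\frac{(1+\nu)W}{8\pi|U|}\,e^{\tL}.\label{law}
\end{equation}
Here $\nu=1$ if only the scattering length is controlled, and $\nu=0$ if every mode-independent quadratic drive is allowed. Equation~(\ref{law}) holds as $\tL\to\infty$ for all widths $e^{-\tL}\lesssim W/|U|\ll\tL^{-1/2}$. For a general history, the budget is $\pi/Q$, where
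\begin{equation}
Q=\int_0^{t_1}\Big[N(E_0,t)+\frac12\Big]dt+\nu\,\frac{S(E_0)}{4E_0},\label{Q}
\end{equation}
and $S$ is the static structure factor at time $t_1$.

We start from the Bogoliubov Hamiltonian of a pair $\pm\vec k$ with kinetic energy $E$~\cite{Lyu},
\begin{equation}
H=2[E+U(t)]K_0+2U(t)K_1,
\end{equation}
where $K_0=\frac12(c_{\vec k}^\dagger c_{\vec k}+c_{-\vec k}c^\dagger_{-\vec k})$, $K_1+iK_2=c_{\vec k}^\dagger c_{-\vec k}^\dagger$, and $U$ is proportional to the scattering length. The pair starts in the vacuum. A \emph{history} is a bounded real $U(t)$ on $[0,t_1]$. An \emph{echo} is any continuation up to any finite time $t_f$. For $\nu=1$, it is an integrable real $U(t)$ of any sign and strength. For $\nu=0$, it is $H=2EK_0+\sum_j\xi_j(t)K_j$ with integrable $\xi_j$ that do not depend on $E$. This includes control of the phase of $U$. The band is $\B=[E_0-W/2,E_0+W/2]$ with $W\le2E_0$. We write $\delta=E-E_0$, and denote the final occupation and inverse temperature by $N(E)$ and $\beta(E)=1/\tT(E)$.

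With $c_{\vec k}(t)=uc_{\vec k}+v^*c_{-\vec k}^\dagger$, the vector $\psi=(x,p)^T=(u+v,-iu+iv)^T$ obeys
\begin{equation}
\dot\psi=J[E+V(t)]\psi,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\label{ode}
\end{equation}
Here $V=\diag(2U,0)$, while a general echo allows any real symmetric $V$. Let $M(t,E)$ be the propagator of Eq.~(\ref{ode}) and $M_0(t)=M(t,E_0)$. The squared Frobenius norm is $\|M\|_F^2=4N+2$. The first row $X$ of $M_0(t_1)$ gives $S(E_0)=|X|^2$. The history enters our bound through the matrix
\begin{equation}
\Gamma_*=\int_0^{t_1}M_0^TM_0\,dt+\frac{\nu}{E_0}X^TX,\label{Gamma}
\end{equation}
whose trace is $4Q$. We set $g=(\det\Gamma_*)^{1/2}$.

Equation~(\ref{ode}) is a one-dimensional scattering problem with time as the coordinate. This viewpoint has given bounds and trace identities for particle production~\cite{Visser,Schmidt,Ageeva}, as well as shortcuts to adiabaticity~\cite{Lombardo}. In it, the history is a fixed load and the echo is a matching network. We therefore borrow the logarithmic integral of Bode and Fano and the ladder synthesis of circuit theory~\cite{Bode,Fano,Darlington,Youla}, which have a known hyperbolic formulation~\cite{Helton} and were recently applied to quantum memories~\cite{Churilov}. That theory allows every lossless network, whereas a scattering length supplies only a restricted family. What we add is the budget of a general history, the exact cost of this restriction, and a pulse sequence that approaches the limit. All proofs are in the Supplementary Materials.

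We first bound what an echo can do. For every history, every echo, and every $y>0$,
\begin{equation}
\begin{gathered}
\frac1\pi\int_0^\infty\frac{y\,\beta(E)\,dE}{\delta^2+y^2}\le4\artanh\sigma,\\
\sigma=\frac{|E_0+iy|}{E_0}\,\frac{(1+yg)^2}{4yQ},
\end{gathered}\label{exact}
\end{equation}
provided that $\sigma<1$. By \emph{large gain}, we mean a sequence of histories at fixed $E_0$ with $QE_0\to\infty$, $g/Q\to0$, and $S(E_0)\ge1$. In other words, one quadrature is amplified much more than the other, and the density fluctuations are not below shot noise. Every long quench that makes $E_0$ unstable is of this type. If $QW$ stays bounded, Eq.~(\ref{exact}) gives the sum rule
\begin{equation}
\int_\B\frac{dE}{\tT(E)}\le[1+o(1)]\,\frac{\pi}{Q}.\label{sum}
\end{equation}

The second term of $Q$ has a geometric origin. A short kick of the scattering length moves the state along a horocycle of the disk, on which $S$ is constant. Only the kinetic energy changes $S$, and it does so at a rate $|\dot S|\le E_0(4N+2)$. Any return to the center must therefore add at least $(S-1)/4E_0$ to $\int(N+\frac12)dt$. This cost vanishes if a general drive is available.

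A second exact inequality is useful for wider bands. For every history, every echo, and every band,
\begin{equation}
\int_\B\frac{S(E)}{1+N(E)}\,dE\le\frac{4\pi(E_0+W)}{1+\nu}.\label{wide}
\end{equation}
For the resonant quench, it implies that the modes within $|U|/\sqrt{\tL}$ of resonance retain $\int(1+N)dE\ge|U|e^{\tL-1}/(12\pi\tL)$. No echo thus changes the exponent with which the depletion grows.

We now turn to the converse. Let $\beta_0(s)\ge0$ be continuous and compactly supported, with $\int\beta_0\,ds<\pi$. Then, at sufficiently large gain, there is an echo with
\begin{equation}
\beta(E_0+s/Q)\ge\beta_0(s)\quad\text{on the support of }\beta_0.\label{attain}
\end{equation}
Equation~(\ref{sum}) is therefore the only constraint on such temperature profiles. In particular, when $QW$ tends to a finite positive value,
\begin{equation}
\tT_{\min}\simeq\frac{QW}{\pi},\qquad N_{\min}\simeq\frac1{e^{\pi/QW}-1}.\label{planck}
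\end{equation}

The construction is easily pictured on the disk. The central mode first returns from the end of the history. For $\nu=1$, this takes one kick followed by the resonant interaction $U=-E_0$. The mode then makes $n-1$ further excursions, each of which is an echo of Ref.~\cite{Lyu}: a resonant pulse, a quarter period without interaction, and the same pulse again. A mode detuned by $\delta$ does not quite return from an excursion. It acquires a shear proportional to $\delta$, whose size and direction are set by the pulse duration and by the wait before the excursion. After a last short pulse, these shears can make $N$ any positive polynomial of degree $2n$ in $Q\delta$ that saturates the sum rule. At fixed $QW$, the limit~(\ref{planck}) is approached with relative error $O(\ln n/n)$. The echo lasts at most $[n\ln(QE_0)+O(1)]/E_0$, far less than $1/W$.

For the resonant quench, $Q=(\sinh\tL+\nu\cosh\tL)/4|U|$, so that Eq.~(\ref{planck}) becomes Eq.~(\ref{law}). The kick has area $\int U dt\simeq1$, and each further excursion lasts about $2t_1$. Since the quench itself leaves $\tT\simeq e^{\tL}/4$, the best scattering-length echo multiplies the temperature by $W/(\pi|U|)$.

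We can now compare with the single on-off echo of Ref.~\cite{Lyu}. At large gain, it leaves $N=(2Q_1\delta)^2$ with $Q_1=(1+\pi/2)Q$, where $Q$ is the value for $\nu=1$. The occupation at the band edge is thus $6.6\,(QW)^2$. The optimum is exponentially smaller for small $QW$, and grows only linearly for large $QW$. At $QW=1/2$, the two limiting formulas give $1.65$ and $1.9\times10^{-3}$. Even two on-off echoes in a row, with no kick, cancel the quadratic term and leave $N=64(Q_1\delta)^4$.

These results have definite limits. They concern the quadratic Hamiltonian, so the total depletion must remain small. This is demanding in a large uniform BEC, because the optimal echo strongly excites modes outside the band. That issue is absent when $\B$ describes the uncertain detuning of a single pair, as in a spinor condensate or a cavity. The echo removes the boost of each mode up to the stated residual, but leaves a mode-dependent rotation about the center of the disk. For $QW\to0$, we have proved Eq.~(\ref{planck}) only as a lower bound. Finally, mode-dependent operations such as those of Ref.~\cite{LvLiu} are not subject to our bounds. Equation~(\ref{law}) shows when such operations become necessary.

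\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\centerline{\bf\large Supplementary Materials}
\vspace{0.2in}

{\bf Solutions at complex energy}
\vspace{0.05in}

We continue Eq.~(\ref{ode}) to a complex energy $\zeta$ with $y=\Ima\zeta\ge0$, and set $V=0$ for $t>t_f$. Since $V$ is real and symmetric, every solution obeys
\begin{equation}
\frac{d}{dt}\Ima(\bar xp)=-y|\psi|^2.\label{flux}
\end{equation}
Whenever $V=\diag(2U,0)$, we also have $\dot x=\zeta p$, and hence
\begin{equation}
\Big|\frac{d}{dt}|x|^2\Big|\le|\zeta|\,|\psi|^2.\label{rate}
\end{equation}

Let $\varphi=(x_\varphi,p_\varphi)^T$ be the solution equal to $(1,i)^Te^{i\zeta(t-t_f)}$ for $t\ge t_f$. Write $\varphi(0)=(a+b,\,ia-ib)^T$, which defines entire functions $a(\zeta)$ and $b(\zeta)$. Equation~(\ref{flux}) gives $|a|^2-|b|^2=1+y\int_0^{t_f}|\varphi|^2dt$. The ratio $r=b/a$ is therefore analytic, with $|r|<1$, on the closed upper half plane. For real $E$, the real and imaginary parts of $\varphi(0)$ are the columns of $M(t_f,E)^{-1}$, which has the same Frobenius norm as $M(t_f,E)$. Thus
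\begin{equation}
N=|b|^2,\qquad1+N=|a|^2,\qquad\beta=-\ln|r|^2.
\end{equation}
For $y>0$, $\varphi$ decays at late times, and Eqs.~(\ref{flux}) and (\ref{rate}) give
\begin{equation}
\Ima(\bar x_\varphi p_\varphi)(t)=y\int_t^\infty|\varphi|^2dt',\qquad
\int_{t_1}^\infty|\varphi|^2dt\ge\frac{\nu}{|\zeta|}\,|x_\varphi(t_1)|^2.\label{future}
\end{equation}
The last inequality is where the restriction to the scattering length enters.

We use two standard facts about the upper half plane~\cite{Garnett}. If $r\not\equiv0$ is bounded and analytic, $\ln|r|$ is at most the Poisson integral of its boundary values. A positive harmonic function that is continuous up to the real axis is at least the Poisson integral of its boundary values.

\vspace{0.1in}
{\bf Response to a detuning}
\vspace{0.05in}

Let $\psi$ solve Eq.~(\ref{ode}) at energy $E_0+\delta$, with $\delta$ complex, and write $\psi=M_0\eta$. Since $M_0^{-1}J=JM_0^T$, we have $\dot\eta=\delta JM_0^T\psi$. On an interval $I=[t',t'']$, define $\mathcal M:\mathbb C^2\to L^2(I;\mathbb C^2)$ by $(\mathcal M\eta)(t)=M_0(t)\eta$, so that $\Gamma_I=\mathcal M^\dagger\mathcal M=\int_IM_0^TM_0\,dt$. Integration gives
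\begin{equation}
\psi=\mathcal M\eta(t')+\delta\mathcal K\psi,\qquad
\eta(t'')=\eta(t')+\delta J\mathcal M^\dagger\psi,\qquad
(\mathcal K\psi)(t)=\int_{t'}^tM_0(t)JM_0(\tau)^T\psi(\tau)\,d\tau.\label{volterra}
\end{equation}
The squared Frobenius norm of the kernel is symmetric in $t$ and $\tau$. The Hilbert-Schmidt norm of $\mathcal K$ is therefore
\begin{equation}
\|\mathcal K\|_{\rm HS}^2=\tfrac12\tr(\Gamma_IJ\Gamma_IJ^T)=\det\Gamma_I\equiv g_I^2.\label{HS}
\end{equation}
Let $\Phi_I$ be the matrix that maps $\eta(t')$ to $\eta(t'')$. Solving the first equation of (\ref{volterra}) by a Neumann series and using $\|\mathcal M\|^2\le\tr\Gamma_I$, we obtain
\begin{equation}
\|\Phi_I-1-\delta J\Gamma_I\|\le|\delta|\tr\Gamma_I\,\frac{|\delta|g_I}{1-|\delta|g_I},\qquad|\delta|g_I<1.\label{shear}
\end{equation}

\vspace{0.1in}
{\bf Bound on the inverse temperature}
\vspace{0.05in}

Here we derive Eqs.~(\ref{exact}) and (\ref{sum}). Take $\zeta=E_0+iy$, $I=[0,t_1]$, and $\psi=\varphi/a$. Form the vector $f=\big(\psi|_I,\sqrt{\nu/E_0}\,x(t_1)\big)$ in $L^2(I;\mathbb C^2)\oplus\mathbb C$. By Eq.~(\ref{future}),
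\begin{equation}
1-|r|^2=y\int_0^\infty|\psi|^2dt\ge\frac{yE_0}{|\zeta|}\|f\|^2.\label{step1}
\end{equation}
Since $x(t_1)=X\eta(t_1)$, Eq.~(\ref{volterra}) takes the form $f=\mathcal M_*\psi(0)+iy\mathcal K_*f$ with $\mathcal M_*^\dagger\mathcal M_*=\Gamma_*$. The operator $\mathcal K_*$ is $\mathcal K$ with the extra row $\sqrt{\nu/E_0}\,XJ\mathcal M^\dagger$, so that
\begin{equation}
\|\mathcal K_*\|^2_{\rm HS}=\det\Gamma_I+\frac{\nu}{E_0}XJ\Gamma_IJ^TX^T=\det\Gamma_*=g^2.
\end{equation}
Hence $\psi(0)^\dagger\Gamma_*\psi(0)\le(1+yg)^2\|f\|^2$.

Write $r=\rho e^{2i\theta}$, $e=(\cos\theta,\sin\theta)^T$, and $e_\perp=(-\sin\theta,\cos\theta)^T$. Then $\psi(0)=e^{i\theta}[(1+\rho)e+i(1-\rho)e_\perp]$. Because $\Gamma_*$ is real, symmetric, and nonnegative,
\begin{equation}
\psi(0)^\dagger\Gamma_*\psi(0)=(1+\rho)^2e^T\Gamma_*e+(1-\rho)^2e_\perp^T\Gamma_*e_\perp\ge4Q(1-\rho)^2.
\end{equation}
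Combining these estimates with Eq.~(\ref{step1}) gives $(1-\rho)/(1+\rho)\le\sigma$. For $\sigma<1$, this means $r(\zeta)\ne0$ and $-\ln|r(\zeta)|^2\le4\artanh\sigma$. The Poisson integral of $\beta$ is at most $-\ln|r(\zeta)|^2$. Dropping the nonnegative contribution of $E<0$ proves Eq.~(\ref{exact}).

At large gain, we can choose $y$ with $1/Q\ll y\ll\min(1/g,E_0)$. Then $4\artanh\sigma=[1+o(1)]/yQ$. For $W=O(1/Q)$, the Poisson kernel equals $[1+o(1)]/\pi y$ on the band. This proves Eq.~(\ref{sum}), with an error that does not depend on the echo.

\vspace{0.1in}
{\bf Bound for wide bands}
\vspace{0.05in}

Let $\chi=(x_\chi,p_\chi)^T$ be the solution with $\chi(0)=(1,-i)^T$. At time $t_1$, define $m_-=-p_\chi/x_\chi$ and $m_+=p_\varphi/x_\varphi$. By Eq.~(\ref{flux}), both are analytic with positive imaginary part on the closed upper half plane. Equation~(\ref{rate}) applies to the history and gives $\int_0^{t_1}|\chi|^2dt\ge(|x_\chi(t_1)|^2-1)/|\zeta|$. Together with Eq.~(\ref{future}), this yields, for $y>0$,
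\begin{equation}
\Ima m_-=\frac{1+y\int_0^{t_1}|\chi|^2dt}{|x_\chi(t_1)|^2}\ge\frac y{|\zeta|},\qquad\Ima m_+\ge\frac{\nu y}{|\zeta|}.
\end{equation}
The function $F=-1/(m_++m_-)$ therefore satisfies $0<\Ima F(\zeta)\le|\zeta|/[(1+\nu)y]$.

The Wronskian of $\chi$ and $\varphi$ is constant in time, so $x_\chi x_\varphi(m_++m_-)=2ia$. For real $E$, we have $|x_\chi(t_1)|^2=S$ and $\Ima m_+=|x_\varphi(t_1)|^{-2}$. Thus
\begin{equation}
\Ima F(E)\ge\frac{\Ima m_+}{|m_++m_-|^2}=\frac{S(E)}{4[1+N(E)]}.
\end{equation}
Comparing $\Ima F(E_0+iy)$ with the Poisson integral over $\B$, we find
\begin{equation}
\int_\B\frac{S\,dE}{1+N}\le\frac{4\pi|E_0+iy|}{1+\nu}\Big(1+\frac{W^2}{4y^2}\Big).
\end{equation}
Choose $y^2=WE_0$. Since $1+W/4E_0\le\sqrt{1+W/E_0}$ for $W\le2E_0$, Eq.~(\ref{wide}) follows.

\vspace{0.1in}
{\bf Polynomial profiles}
\vspace{0.05in}

The following factorization is a form of Darlington synthesis~\cite{Darlington}, which we prove for completeness. Let $P(s)$ be a real polynomial of degree $2n\ge2$ that is positive on the real axis. Then there are $G\in\mathrm{SL}(2,\mathbb R)$, real unit vectors $e_j$, and numbers $\ell_j>0$ such that, for real $s$,
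\begin{equation}
\mathsf M(s)=G\,(1+s\ell_nJe_ne_n^T)\cdots(1+s\ell_1Je_1e_1^T),\qquad
\|\mathsf M\|_F^2=4P+2,\qquad
\frac{4\pi}{\ell_1}=\int_{\mathbb R}\ln\Big(1+\frac1P\Big)ds.\label{factor}
\end{equation}

To prove this, factor $1+P=|a|^2$ and $P=|b|^2$ on the real axis. We take $a$ and $b$ to be polynomials of degree $n$ with the same leading coefficient and all zeros in the lower half plane. By the maximum principle, $|b/a|<1$ in the upper half plane. Call a polynomial vector $(x,p)^T$ \emph{admissible} if $\Ima(\bar xp)$ equals $1$ on the real axis and is positive above it. The vector $\mathbf v=(a+b,\,ia-ib)^T$ is admissible.

Consider an admissible vector of degree $d\ge1$. Its leading coefficient has $\Ima(\bar xp)=0$, and so is a complex multiple of a real vector. Rotations preserve admissibility, so we may assume $\deg p<\deg x=d$. The rational function $h=-x/p$ is analytic with positive imaginary part on the closed upper half plane, and is unbounded at infinity. Hence $h=\ell s+O(1)$ with $\ell>0$, and $\deg p=d-1$. The bounded function $h-\ell s$ has imaginary part $|p|^{-2}>0$ on the real axis, and by Poisson's formula its imaginary part is also positive above the axis. Therefore $(x+s\ell p,\,p)^T=(1+s\ell Jee^T)(x,p)^T$, with $e=(0,1)^T$, is admissible of degree $d-1$.

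After $n$ such steps, $\mathbf v$ becomes a constant vector with $\Ima(\bar xp)=1$, which some $G\in\mathrm{SL}(2,\mathbb R)$ maps to $(1,i)^T$. So $\mathsf M\mathbf v=(1,i)^T$. For real $s$, the columns of $\mathsf M^{-1}$ are then $\Rea\mathbf v$ and $\Ima\mathbf v$, and $\|\mathsf M\|_F^2=|\mathbf v|^2=4P+2$.

The first step needs no rotation, and there $b/a=(h-i)/(h+i)$. At $s=iy$ with $y\to\infty$, we get $-y\ln|b/a|^2\to4/\ell_1$. The function $\ln|b/a|$ is bounded and harmonic, so Poisson's formula gives the same limit as $\pi^{-1}\int\ln(1+1/P)\,ds$. This completes the proof of Eq.~(\ref{factor}).

\vspace{0.1in}
{\bf Realization of the echo}
\vspace{0.05in}

Fix $P$ with $\int\ln(1+1/P)\,ds=\pi$, so that $\ell_1=4$. We construct echoes for which, at large gain,
\begin{equation}
N(E_0+s/Q)\to P(s)\quad\text{uniformly for bounded }s.\label{conv}
\end{equation}
At energy $E_0$, waiting with $U=0$ for a time $\theta/E_0$ gives $R(\theta)=e^{\theta J}$. Holding $U=-E_0$ for a time $\lambda/E_0$ gives $B(\lambda)=e^{\lambda\sigma_x}$, where the Pauli matrix $\sigma_x$ has eigenvectors $f_\pm=(1,\pm1)^T/\sqrt2$. A kick with $\int2U dt=c$ gives $p\to p-cx$ at every energy. For a given history, a narrow rectangular pulse approximates a kick to any accuracy on bounded sets of energies, so we may use kicks freely.

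Since $\tr\Gamma_*=4Q$ and $g/Q\to0$, there is a rotation $\mathcal O$, depending on the history, with $\Gamma_*/Q=4\hat e_1\hat e_1^T+o(1)$, where $\hat e_j=\mathcal Oe_j$. We divide the time into $n+1$ blocks, and denote the matrix $\Gamma_I$ of block $j$ by $\Gamma_j$. Constants in $O(\cdot)$ depend only on $P$.
\vspace{0.05in}

I. {\it The history and the return}

For $\nu=1$, write $S=S(E_0)\ge1$ and rotate the initial basis so that $X=(\sqrt S,0)$. The columns of $M_0(t_1)$ are then $(\sqrt S,p_1)^T$ and $(0,1/\sqrt S)^T$ for some $p_1$. Apply a kick with $c=1+p_1/\sqrt S$, and then hold $U=-E_0$. After a time $\lambda/E_0$, the columns are
\begin{equation}
\sqrt S\,e^{-\lambda}(1,-1)^T,\qquad S^{-1/2}(\sinh\lambda,\cosh\lambda)^T.
\end{equation}
Stop at $e^{2\lambda}=2S$, where $M_0$ is bounded by an absolute constant. This stage adds $(S-\frac12)/E_0$ to the first diagonal entry of $\Gamma_1$, and at most $1/(2E_0)$ in modulus to each other entry. Hence $\Gamma_1=\Gamma_*+O(1/E_0)$.

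For $\nu=0$, write $M_0(t_1)=e^AR$, with $A$ symmetric and traceless and $R$ a rotation. Apply the symmetric matrix $V=JA/\tau-E_0$ for a time $\tau$. This takes $M_0$ to $R$, and adds a matrix of norm at most $\tau\|M_0(t_1)\|^2$ to $\Gamma_1$. For small $\tau$, again $\Gamma_1=\Gamma_*+O(1/E_0)$.
\vspace{0.05in}

II. {\it The excursions}

Let block $j$, with $2\le j\le n$, start from a bounded $M_0=C$. Apply $R(\theta)$ with $0\le\theta<\pi$, followed by the echo $B(\lambda)R(\pi/2)B(\lambda)=J$ of Ref.~\cite{Lyu}. The block ends at $JR(\theta)C$, which has the same norm as $C$. Because $B(\lambda')JB(\lambda)=JB(\lambda-\lambda')$, the two pulses contribute equally to $\Gamma_j$. Direct integration gives
\begin{equation}
\begin{gathered}
\Gamma_j=C^TR(\theta)^T\big(\Lambda_+f_+f_+^T+\Lambda_-f_-f_-^T\big)R(\theta)C+\frac{\theta}{E_0}C^TC,\\
\Lambda_+=\frac{(1+\pi/2)e^{2\lambda}-1}{E_0},\qquad
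\Lambda_-=\frac{1+(\pi/2-1)e^{-2\lambda}}{E_0}\le\frac{\pi}{2E_0}.
\end{gathered}\label{petal}
\end{equation}
Choose $\theta$ so that $C^TR(\theta)^Tf_+$ is parallel to $\hat e_j$. Then choose $\lambda$ so that $\Lambda_+|C^TR(\theta)^Tf_+|^2=Q\ell_j$, which is possible when $QE_0$ is large. This gives $\Gamma_j=Q\ell_j\hat e_j\hat e_j^T+O(1/E_0)$. The block lasts $[\ln(QE_0)+O(1)]/E_0$.
\vspace{0.05in}

III. {\it The last pulse}

Every element of $\mathrm{SL}(2,\mathbb R)$ has the form $R(\theta)B(\lambda)R(\theta')$ with $\lambda\ge0$ and $0\le\theta,\theta'<2\pi$. One pulse and two waits of total duration $O(1/E_0)$ therefore bring $M_0$ to $G\mathcal O^T$, and $\Gamma_{n+1}=O(1/E_0)$.
\vspace{0.05in}

In every block, $\tr\Gamma_j=O(Q)$ and $\det\Gamma_j=o(Q^2)$. With $\delta=s/Q$, Eq.~(\ref{shear}) gives $\Phi_j=1+s\ell_jJ\hat e_j\hat e_j^T+o(1)$ for $j\le n$, and $\Phi_{n+1}=1+o(1)$. Since $\mathcal O$ commutes with $J$,
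\begin{equation}
M(t_f,E_0+s/Q)=G\mathcal O^T\Phi_{n+1}\cdots\Phi_1=\mathsf M(s)\mathcal O^T+o(1).
\end{equation}
Taking the Frobenius norm proves Eq.~(\ref{conv}).

\vspace{0.1in}
{\bf Choice of the profile}
\vspace{0.05in}

Let $\beta_0$ be as in Eq.~(\ref{attain}), with support inside $(-s_0,s_0)$. Choose a continuous $\beta_1>\beta_0$ on $[-s_0,s_0]$ with integral below $\pi$. Approximate $(e^{\beta_1}-1)^{-1/2}$ uniformly on this interval by a real polynomial $q$, and set $P_0=q^2+(s/s_0)^{2n}$. For a good approximation and large $n$, $P_0$ is positive and $\ln(1+1/P_0)>\beta_0$ on the support of $\beta_0$. Also $\int\ln(1+1/P_0)\,ds<\pi$, because the part from $|s|>s_0$ tends to zero as $n\to\infty$. Multiplying $P_0$ by a constant in $(0,1)$ raises the integral to exactly $\pi$ and preserves the strict inequality. Equation~(\ref{conv}) now gives Eq.~(\ref{attain}).

For a flat band with $QW\to w\in(0,\infty)$, there is an explicit choice,
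\begin{equation}
P=N_0\big[1+(s/s_0)^{2n}\big],\qquad s_0=\frac w2\,n^{1/2n},\qquad
\Big(1+\frac1{N_0}\Big)^{1/2n}=1+\frac{\sin(\pi/2n)}{2s_0}.
\end{equation}
Its integral equals $\pi$, by the identity $\int_{\mathbb R}\ln[(\alpha^{2n}+z^{2n})/(1+z^{2n})]\,dz=2\pi(\alpha-1)/\sin(\pi/2n)$. For $|s|\le w/2$, we have $P\le N_0(1+1/n)$, and so
\begin{equation}
\ln\Big(1+\frac1P\Big)\ge\ln\Big(1+\frac1{N_0}\Big)-\frac1n=\frac\pi w-O\Big(\frac{\ln n}n\Big).
\end{equation}
Together with Eq.~(\ref{sum}), this proves Eq.~(\ref{planck}).

\vspace{0.1in}
{\bf The resonant quench}
\vspace{0.05in}

For $U=-E_0$, we have $M_0(t)=B(E_0t)$, $N(E_0,t)=\sinh^2(E_0t)$, and $S(E_0)=\cosh\tL$. This gives the value of $Q$ in the main text, and the kick is $c=1+\tanh\tL$. The decaying solution shows that $f_-^T\Gamma_*f_-=O(1/E_0)$. Hence $g^2=O(Q/E_0)$, and $\tL\to\infty$ is a large-gain limit. The same argument applies to any unstable mode of a quench. For $|\delta|<E_0$,
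\begin{equation}
S(E)=1+\frac{2E_0}{2E_0-E}\sinh^2(\kappa t_1),\qquad\kappa=\sqrt{E_0^2-\delta^2}.\label{SE}
\end{equation}

To prove Eq.~(\ref{law}), it suffices to treat subsequences on which $QW$ has a limit in $(0,\infty]$. A finite limit is covered by Eq.~(\ref{planck}). Suppose that $QW\to\infty$ and $W\ll E_0/\sqrt{\tL}$. We use the elementary bounds $N\le\tT\le N+\frac12$.

For the lower bound, Eq.~(\ref{SE}) gives $S=[1+o(1)]e^{\tL}/2$ throughout the band. Equation~(\ref{wide}) then forces $\max_\B(1+N)\ge[1-o(1)]QW/\pi$.

For the upper bound, fix $w$ and choose $t_1'<t_1$ so that the quench of duration $t_1'$ has $Q'W=w$. Its length $\tL'$ tends to infinity, because $W\to0$. By Eq.~(\ref{planck}), it has an echo that leaves $N'\le w/\pi+o(1)$ on the band. Apply this same echo after the full quench. At any real energy, $d|\psi|^2/dt\le2|U||\psi|^2$ during the quench, so the first $t_1-t_1'$ of it has squared operator norm at most $e^{\tL-\tL'}$. Therefore
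\begin{equation}
\tT\le N+\frac12\le\Big(N'+\frac12\Big)e^{\tL-\tL'}\le\Big[\frac w\pi+\frac12+o(1)\Big]\frac{QW}{w}.
\end{equation}
Letting $w\to\infty$ completes the proof of Eq.~(\ref{law}).

For the statement on the depletion, take $\tL>1$ and $W=2E_0/\sqrt{\tL}$. On this band, $\kappa t_1\ge(\tL-1)/2$, so $S\ge\cosh^2(\kappa t_1)\ge e^{\tL-1}/4$. The Cauchy-Schwarz inequality and Eq.~(\ref{wide}) give
\begin{equation}
\int_\B(1+N)\,dE\ge\frac{W^2}{\int_\B(1+N)^{-1}dE}\ge\frac{E_0e^{\tL-1}}{12\pi\tL}.
\end{equation}

\vspace{0.1in}
{\bf Echoes without kicks}
\vspace{0.05in}

Let the resonant quench be the first pulse of an on-off echo. By Eq.~(\ref{petal}) with $2\lambda=\tL$, this block has $\Lambda_+=4Q_1$, where $Q_1\simeq(1+\pi/2)e^{\tL}/4E_0$. With $s=Q_1\delta$, Eq.~(\ref{shear}) gives the shear $1+4sJf_+f_+^T$ at large gain, and hence $N\to4s^2$.

Now run $n$ on-off echoes with no waits between them. Each acts as $J$ on the central mode, so the shears alternate between the directions $f_+$ and $f_-$. For two equal echoes, their product in the basis $(f_-,f_+)$ is
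\begin{equation}
\begin{pmatrix}1&0\\-4s&1\end{pmatrix}\begin{pmatrix}1&4s\\0&1\end{pmatrix}
=\begin{pmatrix}1&4s\\-4s&1-16s^2\end{pmatrix},\qquad N\to64s^4.
\end{equation}
In general, conjugation by $\diag(1,i)$ turns the product into the transfer matrix of an LC ladder, whose insertion loss between unit terminations is $1+N$. The ladder with elements $2\sin[(2j-1)\pi/2n]$, $j=1,\dots,n$, has insertion loss $1+\omega^{2n}$ at frequency $\omega$~\cite{MYJ}. Giving the pulses of the $j$th echo the duration $\tau_j$ therefore cancels the detuning to order $2n$ at large gain:
\begin{equation}
\tau_j=t_1+\frac1{2E_0}\ln\frac{\sin[(2j-1)\pi/2n]}{\sin(\pi/2n)},\qquad
N\to\Big[\frac{2Q_1\delta}{\sin(\pi/2n)}\Big]^{2n}.
\end{equation}

\end{document}
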